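# The isomorphisms between quantum Bruhat cell translates

Claude

*Autonomous unpublished manuscript*

**Abstract.** All isomorphisms between Joseph's algebras $S^w$, which quantize the Weyl group translates of the open Bruhat cell, are determined for transcendental $q$. For a simple Lie algebra, $S^w\cong S^{w'}$ if and only if a diagram automorphism takes $w$ or $w^{-1}w_0$ to $w'$, with one exception in type $B_2$. The same condition characterizes derived equivalence. This solves a problem raised by M. Gorelik, and the answer differs from the one she suggested. We also give generators for the automorphism group of $S^w$.

## 1. Introduction

This paper is about the algebras $S^w$ which A. Joseph attached to the elements $w$ of the Weyl group $W$ of a semisimple Lie algebra $\mathfrak g$. They are the standard affine charts of the quantum flag variety.

Classically all these charts are the same affine space. M. Gorelik [G] showed that this fails after quantization, since the size of the centre of $S^w$ depends on $w$. She named the isomorphism problem as a main motivation for her description of $\operatorname{Spec}S^w$. The strata of this spectrum are indexed by the ordered set
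$$W\overset{w}{\diamond}W=\{(y,z)\mid y\le w\le z\},$$
and she suggested in [G, 2.1] that this ordered set is a complete invariant of $S^w$.

The case $w=e$, where $S^e\cong U_q(\mathfrak n^-)$, was settled by M. Yakimov [Y2]. For $\mathfrak g$ simple of rank at least two he proved that $S^e$ determines $\mathfrak g$. He also proved the Andruskiewitsch–Dumas conjecture, which says that its automorphisms are products of rescalings and diagram automorphisms. Further results on automorphisms of related algebras are in [GY2] and [JM].

We solve the problem for all $w$. Let $\mathfrak g,\mathfrak g'$ be simple and let $w_0$ be the longest element of $W$. Then $S^w(\mathfrak g)\cong S^{w'}(\mathfrak g')$ if and only if
$$w'=\sigma(w)\quad\text{or}\quad w'=\sigma(w^{-1}w_0)$$
for an isomorphism $\sigma$ of Dynkin diagrams, or else the type is $B_2$ and $w,w'$ both have length two. In the semisimple case the simple factors must match in this way. Derived equivalent algebras in this family are isomorphic (Theorem 7.1).

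For $\mathfrak{sl}_n$ this says that two charts are isomorphic exactly when their permutation matrices differ by a rotation of the square. It follows that the ordered set above is an invariant of $S^w$, but not a complete one (Corollary 7.2).

The first step is a factorization of $S^w$ into two quantum Schubert cell algebras (Theorem 4.2). It quantizes a lemma of Kazhdan and Lusztig [KL, A4], whose Poisson version is due to Lu and Yu [LuY]. The factorization gives the isomorphism $S^w\cong S^{w^{-1}w_0}$ and a grading which refines the weight grading. In Sections 5 and 6 we recover $w$, up to the stated symmetries, from this grading and from subquotients of rank two.

In Section 8 we find all the isomorphisms when $\mathfrak g$ is simple of rank at least two. Besides those just mentioned one needs only a torus and some explicit triangular automorphisms (Theorem 8.3). For $w=e$ this recovers Yakimov's theorem for transcendental $q$.

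## 2. The rings $S^w$

**2.1.** Throughout, $K$ is an algebraically closed field of characteristic zero and $q\in K$ is transcendental over $\mathbb Q$. All maps and functors are $K$-linear. We write $s\doteq s'$ if $s\in K^*s'$.

Let $\mathfrak g$ have rank $l$, root system $\Delta=\Delta^+\cup\Delta^-$, simple roots $\alpha_i$, fundamental weights $\omega_i$ and weight lattice $P$. Put $\mathcal E=\mathbb Q\Delta$. The short roots of each simple factor satisfy $(\alpha,\alpha)=2$. Define $i^*$ by $\alpha_{i^*}=-w_0\alpha_i$.

The algebra $U=U_q(\mathfrak g)=U^-U^0U^+$ is generated by the $E_i$, the $F_i$ and the torus $T=\{t_\mu\}$. We follow the conventions of [Ja], so
$$\triangle E_i=E_i\otimes1+t_{\alpha_i}\otimes E_i,\qquad \triangle F_i=F_i\otimes t_{-\alpha_i}+1\otimes F_i .$$
The braid automorphisms of [Ja, 8.14] are denoted by $r_i$ and $r_w$.

**2.2.** A reduced decomposition $w_0=s_{i_1}\cdots s_{i_N}$ gives roots $\beta_k=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}$ and root vectors $E_{\beta_k},F_{\beta_k}$. Put $E^{\mathbf n}=E_{\beta_N}^{n_N}\cdots E_{\beta_1}^{n_1}$ and define $F^{\mathbf n}$ likewise. If $v=s_{i_1}\cdots s_{i_d}$, the first $d$ root vectors generate the quantum Schubert cell algebras $U^\pm[v]$. We use four standard facts.

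(a) The $E^{\mathbf n}$ form a basis of $U^+$, which specializes at $q=1$ to a PBW basis of $U(\mathfrak n^+)$. For $j<k$ the element $E_{\beta_j}E_{\beta_k}-q^{(\beta_j,\beta_k)}E_{\beta_k}E_{\beta_j}$ is a combination of monomials in the $E_{\beta_r}$ with $j<r<k$. The same holds for the $F_{\beta_k}$. See [Ja, Ch. 8], [BG, I.6], [Lu].

(b) There is a pairing of $U^-U^0$ with $U^+U^0$ such that
$$(y,xx')=(\triangle y,x'\otimes x),\qquad (yy',x)=(y\otimes y',\triangle x),$$
and $(yt_\lambda,xt_\mu)=q^{-(\lambda,\mu)}(y,x)$ for $y\in U^-$, $x\in U^+$. One has $(F^{\mathbf m},E^{\mathbf n})\ne0$ iff $\mathbf m=\mathbf n$ [Ja, 6.12, 6.13, 8.29].

(c) Let $V(\lambda)$ be the simple module of dominant highest weight $\lambda$, and put $\Theta=\sum(F^{\mathbf n},E^{\mathbf n})^{-1}F^{\mathbf n}\otimes E^{\mathbf n}$. Then
$$v\otimes u\mapsto q^{(\lambda,\mu)-(\operatorname{wt}u,\operatorname{wt}v)}\,\Theta(u\otimes v)$$
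is a module isomorphism $V(\mu)\otimes V(\lambda)\to V(\lambda)\otimes V(\mu)$ [Ja, 7.3].

(d) There are anti-isomorphisms $U^\pm[v]\to U^\mp[v^{-1}]$ which take weight $\mu$ to weight $v^{-1}\mu$. They are the twist maps of [LeY, 6.1] composed with the Chevalley involution.

**2.3.** Let $R^+=\bigoplus_\lambda V(\lambda)$ be the quantized ring of functions on the base affine space. It is a domain and a $U$-module algebra, with $V(\lambda)V(\mu)=V(\lambda+\mu)$. (In [G] the action is on the right. We put $E_is=s.y_i$, $F_is=s.x_i$, $ts=s.t$.)

The vectors $c_w^\lambda\in V(\lambda)$ of weight $w\lambda$ can be chosen so that $c_w^\lambda c_w^\mu=c_w^{\lambda+\mu}$. They form an Ore set, the action of $U$ extends to $R^w=R^+[c_w^{-1}]$, and
$$S^w=\bigcup_\lambda V(\lambda)c_w^{-\lambda}\subset R^w .$$
As a module, $S^w$ is the dual Verma module of highest weight zero twisted by a braid automorphism ([J, 10.4.8], [G, 2.1, 2.3]). In particular every non-zero submodule contains $1$, and
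$$\operatorname{ch}S^w=\prod_{\beta\in w\Delta^-}(1-e^\beta)^{-1}.\tag{1}$$
Let $\varepsilon:S^w\to K$ be the projection onto weight zero. It is an algebra homomorphism.

**2.4.** Put $a_i=c_w^{-\omega_i}c_e^{\omega_i}$ and $b_i=c_w^{-\omega_i}c_{w_0}^{\omega_i}$. Then $a_i$ is non-scalar iff $s_i\le w$, and $b_i$ is non-scalar iff $s_{i^*}\le ww_0$. For an orbit $o=\{i,i^*\}$ put
$$a_o=\prod_{j\in o}a_j,\qquad b_o=\prod_{j\in o}b_j,\qquad z_o=a_o^{-1}b_o .$$
We need two results from [G].

(a) The non-scalar $a_i,b_i$ are normal and commute up to powers of $q$. They generate distinct completely prime ideals, and these are all the $T$-invariant primes of height one [G, 4.3, 6.1.2, 6.11, 7.1.2 and the proof of 8.1].

(b) The $z_o$ are central in $\operatorname{Fract}S^w$. Every central quotient of two weight vectors is proportional to a Laurent monomial in the $z_o$. The centre $Z(S^w)$ is generated by those $z_o^{\pm1}$ which lie in $S^w$ [G, 8.1, 8.2.1].

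## 3. Two lemmas

**3.1.** Let $S$ be an algebra graded by a lattice $L$, and put $H=\operatorname{Hom}(L,K^*)$. Call $S$ *admissible* if the following hold.

- $S$ is noetherian, and some linear form $h:L\to\mathbb Z$ makes it a connected $\mathbb N$-graded algebra. In particular $S$ is finitely presented.
- Its finite-dimensional simple modules are one-dimensional.
- $H$ maps bijectively onto the group of degree-preserving automorphisms of $S$.

Let $\mathfrak m$ be the augmentation ideal. An isomorphism $\phi:S\to S'$ is *graded* if $\phi(S_\mu)=S'_{\theta\mu}$ for an isomorphism $\theta:L\to L'$. For isomorphisms of algebras generated in degree one, an analogue of the next lemma is due to Bell and Zhang [BZ].

**Lemma.** *Let $S,S'$ be admissible. If their bounded derived categories of finitely generated modules are equivalent, then there is a graded isomorphism $S\to S'$.*

*Proof.* Step 1. Let $\mathfrak n\ne\mathfrak m$ be an ideal of codimension one. Let $C$ be the largest commutative quotient of $S$, and let $P_\bullet$ be a graded free resolution of $S/\mathfrak m$. The homology groups $\operatorname{Tor}^S_i(C,S/\mathfrak m)$ of $C\otimes_SP_\bullet$ are finite-dimensional graded $C$-modules. So this complex becomes split exact after localization at $\mathfrak n$, and $\operatorname{Tor}^S_*(S/\mathfrak n,S/\mathfrak m)=0$. By symmetry and duality, all Ext groups between $S/\mathfrak m$ and $S/\mathfrak n$ vanish in both directions.

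Hence the complexes with finite-dimensional cohomology form a direct sum of categories $\mathcal D_0\oplus\mathcal D_1$, where $\mathcal D_0$ is generated by $S/\mathfrak m$. These complexes $X$ are characterized by $\dim\operatorname{Hom}(Y,X)<\infty$ for all $Y$. So they are preserved by an equivalence $\Phi$.

Each finite-dimensional simple $S'$-module lies in $\Phi\mathcal D_0$ or in $\Phi\mathcal D_1$, and those in $\Phi\mathcal D_0$ generate it. Comparing Grothendieck groups shows that there is exactly one such module, say $S'/\mathfrak n'$.

The top cohomology of $X=\Phi(S/\mathfrak m)$ maps non-trivially, through $S'/\mathfrak n'$, to its bottom cohomology. But $X$ has no self-extensions of negative degree, and $\operatorname{End}X=K$. So $X$ is a shift of $S'/\mathfrak n'$.

After a shift, $\Phi$ therefore identifies the abelian categories of iterated extensions of $S/\mathfrak m$ and of $S'/\mathfrak n'$. Restrict to objects of Loewy length at most $r$. Morita equivalent finite-dimensional local algebras are isomorphic, so we get the first of the isomorphisms
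$$S/\mathfrak m^r\cong S'/\mathfrak n'^r,\qquad S/\mathfrak n^r\cong S'/\mathfrak m'^r\qquad(r\ge1).\tag{2}$$
The second holds for a suitable $\mathfrak n$ of codimension one, by symmetry.

Step 2. Let $\chi:S\to K$ have kernel $\mathfrak n$. Let $\mathfrak N$ be the kernel of the $K[t]$-algebra map $S[t]\to K[t]$ given by $s\mapsto t^{h(\deg s)}\chi(s)$. The algebra $S[t]/\mathfrak N^r$ is finite over $K[t]$. Its fibre at $0$ is $S/\mathfrak m^r$, and its other fibres are isomorphic to $S/\mathfrak n^r$. Thus $\dim S/\mathfrak n^r\le\dim S/\mathfrak m^r$.

The same holds for $S'$, so by (2) equality holds and the family is flat. In the variety of algebra structures, $S/\mathfrak m^r$ and $S'/\mathfrak m'^r$ therefore lie in each other's orbit closures. Hence they are isomorphic.

Step 3. A graded isomorphism $S/\mathfrak m^r\to S'/\mathfrak m'^r$ takes the degrees of $\mathfrak m/\mathfrak m^2$, which generate $L$, to those of $\mathfrak m'/\mathfrak m'^2$. So only finitely many $\theta$ can occur, independently of $r$. The algebras are finitely presented, and $S\to S/\mathfrak m^r$ is bijective in $h$-degrees below $r$. For large $r$, every such isomorphism thus lifts to a graded isomorphism $S\to S'$.

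Taking $S'=S$, we see that $H$ is its own centralizer in the algebraic group $\operatorname{Aut}(S/\mathfrak m^r)$, so it is a maximal torus. The same holds for $H'$. By conjugacy of maximal tori the isomorphism of Step 2 can be chosen graded, and then it lifts. ∎

**3.2.** The second lemma is an infinitesimal counterpart of Yakimov's rigidity theorem for quantum tori [Y2]. Its first step is due to Osborn and Passman [OP]. The use of extreme components, here and in 8.2, follows the commutative argument in [AG].

**Lemma.** *Let $\mathcal T$ be a quantum torus whose generators $Y_1,\dots,Y_N$ commute up to integer powers of $q$. Let $D$ be a derivation of $\mathcal T$ such that each $Y_k$ lies in a finite-dimensional $D$-stable subspace. Then $D(Y_k)\in Z(\mathcal T)Y_k$ for all $k$.*

*Proof.* Write $D=\sum D_m$ according to the $\mathbb Z^N$-grading. Suppose that $Y^m$ does not commute with some $Y_k$. Then $D_m-c\operatorname{ad}Y^m$ kills $Y_k$ for some scalar $c$, so it commutes with conjugation by $Y_k$. This conjugation multiplies derivations of degree $m$ by a non-trivial power of $q$. Hence $D_m=c\operatorname{ad}Y^m$. If $c\neq0$, then $D_m^r(Y_k)\doteq Y^{rm}Y_k$ for all $r$.

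The $m$ with $Y^m$ central are the lattice points of a subspace. If the support of $D$ is not contained in this subspace, some vertex $m$ of its convex hull lies outside it. Then $D_m^r(Y_k)\ne0$ is a homogeneous component of $D^r(Y_k)$ for every $r$. This contradicts the hypothesis. ∎

## 4. A factorization of $S^w$

Fix $w$ of length $d$ and write $S=S^w$. Choose the reduced decomposition of $w_0$ so that it begins with one of $w$. Put
$$\Sigma=w\Delta^-,\quad A=\Sigma\cap\Delta^+=\{\beta_1,\dots,\beta_d\},\quad B=\Sigma\cap\Delta^-=\{-\beta_{d+1},\dots,-\beta_N\}.$$
We call $A$ and $B$ the two *colours*. Note that $A\cup(-B)=\Delta^+$.

**4.1.** Put $U_A=U^-[w]$, and let $U_B$ be generated by the $E_{\beta_k}$ with $k>d$. Denote their augmentation ideals by $\bar U_A,\bar U_B$. Set
$$S_A=\{s\in S\mid \bar U_Bs=0\},\qquad S_B=\{s\in S\mid \bar U_As=0\}.$$

**Lemma.** *Let $X$ be $A$ or $B$.*

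*(i) The form $(u,s)\mapsto\varepsilon(us)$ identifies $S_X$ with the graded dual of $U_X$.*

*(ii) Let $u\in U_X$ and $c\in R^w$ be weight vectors with $\bar U_Xc=0$. Then $u(sc)\doteq(us)c$ for all $s\in R^w$.*

*Proof.* (i) One has $U=r_w(U^-)U^0r_w(U^+)$, and the augmentation ideal of $r_w(U^-)$ maps $S$ into $\ker\varepsilon$. If $s$ is a weight vector with $\varepsilon(r_w(U^+)s)=0$, it follows that $1\notin Us$, so $s=0$. By (1), $S$ is the graded dual of $r_w(U^+)$.

Apply $r_w$ to the root vectors of the decomposition $w_0=s_{i_{d+1}}\cdots s_{i_N}s_{i_1^*}\cdots s_{i_d^*}$. Since $r_{w_0}(E_{i^*})=-F_it_{\alpha_i}$, we get the $E_{\beta_k}$ with $k>d$, followed by the $-F_{\beta_k}t_{\beta_k}$ with $k\le d$. PBW monomials may be taken in either direction, and the torus factors only contribute non-zero scalars. So $S$ is the graded dual of $U_A\otimes U_B$ under $\varepsilon(uu's)$, and likewise of $U_B\otimes U_A$. Now $S_A$ is the orthogonal of $U_A\otimes\bar U_B$, and $S_B$ is the orthogonal of $U_B\otimes\bar U_A$. This gives (i).

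(ii) By 2.2(b), $U_A$ is the orthogonal of the right ideal $\bar U_BU^+$, and $U_B$ is the orthogonal of the left ideal $U^-\bar U_A$. The two product rules in 2.2(b) then give $\triangle U_X\subset U\otimes U_XU^0$. Thus $\triangle u\in u\otimes T+U\otimes U^0\bar U_X$, and (ii) follows. ∎

In particular $S_A$ and $S_B$ are subalgebras. The vector $c_w^\lambda$ is killed by both $\bar U_A$ and $\bar U_B$. Hence (ii) also shows that $a_i\in S_A$ and $b_i\in S_B$.

**4.2.** The algebra $S_A$ occurs in [G, 6.5] as $L(w,0)$, a complement to a prime ideal. The corresponding quotient of $S$ was identified with a quantum Schubert cell algebra in [Y1].

**Theorem.** *(i) There are weight-preserving isomorphisms $S_A\cong U^+[w]^{\mathrm{op}}$ and $S_B\cong U^-[ww_0]$.*

*(ii) Multiplication $S_A\otimes S_B\to S$ is bijective.*

*(iii) For weight vectors $a\in S_A$ and $b\in S_B$ one has $ab=q^{-(\operatorname{wt}a,\operatorname{wt}b)}ba$.*

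*Proof.* (i) Define $\psi^\pm:S\to U^\pm$ by
$$(y,\psi^+s)=\varepsilon(ys),\qquad(\psi^-s,x)=\varepsilon(xs)\qquad(y\in U^-,\ x\in U^+).$$
For $s,s'$ of weights $\nu,\nu'$, the rules in 2.2(b) give
$$\psi^+(ss')=q^{-(\nu,\nu')}\psi^+(s')\psi^+(s),\qquad \psi^-(ss')=q^{-(\nu,\nu')}\psi^-(s)\psi^-(s').$$
The scalar comes from the torus factor in the coproduct. After multiplication by $q^{(\nu,\nu)/2}$ in weight $\nu$, the map $\psi^+$ is an anti-homomorphism and $\psi^-$ is a homomorphism.

For $k>d$ the root $\beta_k$ is not a weight of $S$, so $\varepsilon(F_{\beta_k}S)=0$. Therefore $\psi^+(S)\subset U^+[w]$. In the same way, using a reduced decomposition which begins with $ww_0$, we get $\psi^-(S)\subset U^-[ww_0]$. By Lemma 4.1(i), $\psi^+$ is injective on $S_A$, $\psi^-$ is injective on $S_B$, and the characters agree with those of the targets.

(ii) Suppose $\sum s_js_j'=0$, where the $s_j\in S_A$ are linearly independent weight vectors and the $s'_j\in S_B$ are non-zero weight vectors. Let $s_1$ have maximal height with respect to the positive system $\Sigma$. Choose $u\in U_A$ of weight $-\operatorname{wt}s_1$ with $\varepsilon(us_j)=\delta_{1j}$. By maximality $us_j=\delta_{1j}$. Applying $u$ and Lemma 4.1(ii) gives $s'_1=0$, a contradiction. So multiplication is injective, and it is surjective by (1).

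(iii) Let $u\in V(\lambda)$ and $v\in V(\mu)$ be weight vectors with $\bar U_Au=0$ and $\bar U_Bv=0$. Every $F_{\beta_k}\otimes E_{\beta_k}$ kills $u\otimes v$, so $\Theta(u\otimes v)=u\otimes v$. The map of 2.2(c) is compatible with multiplication, as one checks on highest weight vectors. Hence
$$uv=q^{(\operatorname{wt}u,\operatorname{wt}v)-(\lambda,\mu)}vu .$$
For large $\lambda,\mu$, Lemma 4.1(ii) allows us to take $u\in\{c_w^\lambda,bc_w^\lambda\}$ and $v\in\{c_w^\mu,ac_w^\mu\}$. These four relations give (iii). ∎

**4.3.** Order $\Sigma$ by
$$\beta_d\prec\dots\prec\beta_1\prec-\beta_N\prec\dots\prec-\beta_{d+1}.$$
Each initial segment is cut out of $\Sigma$ by a positive system, hence by a linear inequality. So the order is *convex*: a root which is a non-negative combination of elements of an interval belongs to that interval.

Define a skew function on $\Sigma\times\Sigma$ by setting, for $\beta\prec\gamma$,
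$$\langle\beta,\gamma\rangle=\begin{cases}\ \ (\beta,\gamma)&\text{if the colours agree},\\-(\beta,\gamma)&\text{if they differ.}\end{cases}$$
The sequence $\beta_N,\dots,\beta_{d+1}$ comes from a reduced decomposition of $ww_0$. By Theorem 4.2 and 2.2(a), $S$ has PBW generators $x_\beta$, $\beta\in\Sigma$, with defining relations
$$x_\beta x_\gamma-q^{\langle\beta,\gamma\rangle}x_\gamma x_\beta=\text{a combination of monomials in the }x_\eta,\quad\beta\prec\eta\prec\gamma.\tag{3}$$
The right side is zero if the colours differ.

Order the exponents of monomials lexicographically. Then the right side of (3) is smaller than $x_\beta x_\gamma$, so leading exponents add under multiplication. It follows that no $x_\beta$ is a product of two non-scalars. It also follows that the ordered monomials for *any* total order on $\Sigma$ form a basis.

By Theorem 4.2, $S$ is graded by the external direct sum
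$$L=\mathbb ZA\oplus\mathbb ZB.$$
We regard $\Sigma$ also as a subset of $L$. Inner products are always taken in $\mathcal E$.

**4.4. Proposition.** *There is a graded isomorphism $\rho:S^w\to S^{w^{-1}w_0}$ which interchanges the colours. It acts on degrees by $w^{-1}$ on $A$ and by $-w^{-1}$ on $B$.*

*Proof.* By 2.2(d) and the diagram automorphism $-w_0$ we have
$$U^+[w]^{\mathrm{op}}\cong U^-[w^{-1}],\qquad U^-[ww_0]\cong U^+[w_0w^{-1}]^{\mathrm{op}}\cong U^+[w^{-1}w_0]^{\mathrm{op}}.$$
These maps act on weights by $w^{-1}$ and $-w^{-1}$ respectively. Their targets are the second and the first factor of $S^{w^{-1}w_0}$. The interchange of the factors and the sign cancel in the relation 4.2(iii). ∎

An isomorphism $\sigma$ of Dynkin diagrams gives a graded isomorphism $S^w\to S^{\sigma(w)}$. For simple $\mathfrak g$, we call the isomorphisms $\sigma$ and $\sigma\rho$ *standard*.

**4.5. Example.** Let $\mathfrak g$ have type $B_2$ and let $w$ have length two. We call this the *exceptional case*. If $\Sigma=\{\gamma_1\prec\gamma_2\prec\gamma_3\prec\gamma_4\}$, the relations (3) read
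$$x_1x_3=x_3x_1,\qquad x_2x_4=x_4x_2,\qquad x_ix_j=q^2x_jx_i\quad(i\text{ odd},\ j\text{ even}).$$
They do not depend on whether $\gamma_1$ is long or short. This gives graded isomorphisms between $S^{s_1s_2}$ and $S^{s_2s_1}$, which we call *exceptional*. They are not standard, since $w^{-1}w_0=w$ here.

## 5. The grading of $S^w$

**5.1.** Quantum Schubert cell algebras are symmetric CGL extensions in the sense of [GY1]. By Theorem 4.2, so is $S$, with the torus $H=\operatorname{Hom}(L,K^*)$. Number its generators $x_1,\dots,x_N$ in the order $\prec$, and let $S_{[j,k]}$ be generated by $x_j,\dots,x_k$. We use the following consequences.

(a) All prime ideals of $S$ are completely prime [GL, Theorem 2.3].

(b) The automorphisms for which every $x_k$ is an eigenvector form a torus. Its dimension is the number of homogeneous prime elements of $S$ up to scalars [GY1, Theorems 1.2, 1.3].

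(c) There are homogeneous elements $Y_k\in S_{[1,k]}$ which commute up to powers of $q$ and generate a quantum torus $\mathcal T\supset S$. For each $k$, the elements $Y_1,\dots,Y_k$ generate the skew field $\operatorname{Fract}S_{[1,k]}$ [GY1, Theorems 1.1, 1.2]. The same holds for the reverse order of the generators.

**5.2. Lemma.** *The $L$-graded algebra $S$ is admissible.*

*Proof.* The first condition is clear, and the second follows from 5.1(a). By 2.4(a), the homogeneous prime elements are the non-scalar $a_i,b_i$, and their number is the rank of $L$. So the torus in 5.1(b) is $H$. It remains to show that each $x_\beta$ is an eigenvector of every degree-preserving automorphism. We use induction on height, with minimal pairs as in [BKM].

Suppose that $\beta$ is a sum of at least two elements of an interval of $\Sigma$. One of them, say $\gamma$, has $(\beta,\gamma)>0$. Then $\beta-\gamma$ is a root, and it lies in the interval by convexity. So $\beta$ is a sum of exactly two elements of the interval.

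If $S_\beta=Kx_\beta$ there is nothing to prove. Otherwise write $\beta=\gamma+\eta$, with $\gamma\prec\eta$ of the colour of $\beta$ and the interval $[\gamma,\eta]$ minimal. By the previous paragraph, (3) becomes $x_\gamma x_\eta-q^{(\gamma,\eta)}x_\eta x_\gamma=cx_\beta$. Specialization at $q=1$ shows that $c\ne0$. The induction hypothesis now applies. ∎

**5.3.** For distinct $\beta,\gamma\in\Sigma$, let
$$\Sigma(\beta,\gamma)=\{\gamma_1\prec\dots\prec\gamma_k\}$$
be the set of elements of $\Sigma$ in the plane spanned by $\beta,\gamma$ in $L\otimes\mathbb Q$. Call the pair *isolated* if $k=2$.

A pair of different colours is isolated. If the colours agree, convexity shows that $\gamma_1,\dots,\gamma_k$ are consecutive roots of the rank two system $\Delta\cap(\mathbb Q\beta+\mathbb Q\gamma)$. In particular
$$(\beta,\gamma)\ge0\quad\text{for an isolated pair of one colour.}\tag{4}$$

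Choose $f:L\to\mathbb Z$ which vanishes on $\Sigma(\beta,\gamma)$ and on no other element of $\Sigma$. Let $S=\bigoplus S^{(n)}$ be the resulting $\mathbb Z$-grading, and put
$$C_f=S^{(0)}\Big/\sum_{n>0}S^{(-n)}S^{(n)} .$$
This construction is known as the Cartan subquotient; see [Lo].

**Lemma.** *The ordered monomials in $x_{\gamma_1},\dots,x_{\gamma_k}$ form a basis of $C_f$. These generators satisfy relations of the form (3) in which only the $\gamma_j$ occur.*

*Proof.* Reorder $\Sigma$ so that the roots with $f<0$ come first, then the $\gamma_j$, then the roots with $f>0$. Call the last ones positive. Let $J$ be the span of the ordered monomials which end in a positive letter.

We claim that $J$ contains every word with a terminal subword of positive $f$-degree. Use induction on the leading exponent. Reordering a subword multiplies the word by a non-zero scalar and adds smaller words, in which that subword is replaced by one of the same degree. So modulo $J$ we may do three things in turn:

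1. reorder the terminal subword, which makes the last letter positive;
2. reorder all the letters but the last;
3. reorder the terminal string of positive letters.

The result lies in $J$, which proves the claim.

Thus $J=\sum_{n>0}SS^{(n)}$. An ordered monomial of degree zero lies outside $J$ exactly when it involves only the $\gamma_j$. Finally, rewriting the right side of (3) in the new order introduces no root outside the interval concerned. ∎

**5.4.** Let $S'=S^{w'}(\mathfrak g')$, with the corresponding $\Sigma',L'$ and so on. An isomorphism $\theta:L\to L'$ with $\theta\Sigma=\Sigma'$ will be called a *matching* if

- (M1) $\langle\theta\beta,\theta\gamma\rangle=\langle\beta,\gamma\rangle$ for every isolated pair;
- (M2) $\theta$ preserves lengths and inner products on $\Sigma(\beta,\gamma)$ for every other pair.

Inverses and products of matchings are matchings.

**Proposition.** *A graded isomorphism $S\to S'$ induces a matching.*

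*Proof.* The Hilbert series $\prod_{\beta\in\Sigma}(1-e^\beta)^{-1}$ determines $\Sigma\subset L$, so $\theta\Sigma=\Sigma'$. We also get graded isomorphisms $C_f\to C'_{f\theta^{-1}}$. For an isolated pair $C_f$ is a quantum plane with parameter $q^{\langle\beta,\gamma\rangle}$, which gives (M1).

Let $k\ge3$. The map $\theta$ preserves or reverses the sequence $\gamma_1,\dots,\gamma_k$. It preserves the integers $n_j$ defined by $\gamma_{j-1}+\gamma_{j+1}=n_j\gamma_j$. If some $n_j\ge2$, then
$$(\gamma_j,\gamma_j)=2,\qquad(\gamma_j,\gamma_{j\pm1})=n_j,\qquad(\gamma_{j\pm1},\gamma_{j\pm1})=2n_j,$$
and (M2) follows.

Otherwise $k=3$ and $\gamma_2=\gamma_1+\gamma_3$. Put $m=(\gamma_1,\gamma_2)=(\gamma_2,\gamma_3)$ and $n=(\gamma_1,\gamma_3)$. These numbers determine the Gram matrix, and the possibilities are
$$(m,n)=(1,-1),\ (2,-2),\ (2,0),\ (3,1).$$
They occur in types $A_2$ (short), $A_2$ (long), $B_2$ and $G_2$ respectively. Writing $x_j$ for $x_{\gamma_j}$, the relations in $C_f$ are
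$$x_1x_2=q^mx_2x_1,\qquad x_2x_3=q^mx_3x_2,\qquad x_1x_3-q^nx_3x_1\in Kx_2 .$$
The rule $x_1s=\varphi(s)x_1$ defines an operator $\varphi$ on the two-dimensional component of degree $\gamma_2$. Its eigenvalues are $q^m,q^n$. Using $x_3$ instead gives $q^{-m},q^{-n}$. So the set $\{m,n\}$ is preserved up to a common sign, and this distinguishes the four cases. ∎

## 6. The study of the matchings

We show that, with a few explicit exceptions, every matching is *standard*, that is, induced by a standard isomorphism.

**6.1.** A matching satisfies
$$|(\theta\beta,\theta\gamma)|=|(\beta,\gamma)|\qquad(\beta\ne\gamma).\tag{5}$$
So it is a direct sum of matchings between irreducible components. For the rest of this section $\Delta$ and $\Delta'$ are irreducible of rank at least two.

**Lemma.** *Outside the exceptional case, $\theta$ preserves the lengths of roots and $\Delta\cong\Delta'$.*

*Proof.* Let $m(\beta)$ be the least non-zero value of $|(\beta,\gamma)|$ for $\gamma\in\Sigma\setminus\{\beta\}$. This function is identically $2$ exactly in type $B_l$, $l\ge2$. In all other types $(\beta,\beta)=2m(\beta)$.

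In type $B_l$ a short root is non-orthogonal to $2l-2$ other elements of $\Sigma$, and a long root to $4l-6$. These numbers differ for $l\ge3$. In the non-exceptional cases of type $B_2$, one colour has at least three elements and (M2) applies. So lengths are preserved.

The Dynkin diagram is a tree. By (5) we can therefore change the signs of the images of a base of $\Sigma$ so that its Gram matrix is preserved. This gives an isometric embedding $\Delta\to\Delta'$, which is onto since $|\Sigma|=|\Sigma'|$. ∎

**6.2.** Say that $\theta$ *respects colours* if $\{\theta A,\theta B\}=\{A',B'\}$.

**Lemma.** *A matching which preserves lengths and respects colours is standard.*

*Proof.* By Proposition 4.4 we may assume that $\theta A=A'$ and $\theta B=B'$. Then $\theta$ preserves all inner products on $\Sigma$. For different colours this is (M1). For one colour it follows from (M2), or from (4) and (5).

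So $\theta|_\Sigma$ extends to an isometry $\sigma$ of root systems. It takes $\Delta^+=A\cup(-B)$ to $\Delta'^+$, so it is an isomorphism of Dynkin diagrams. It takes $w\Delta^-$ to $w'\Delta'^-$, so $\sigma(w)=w'$. ∎

**6.3.** A set of vectors is *connected* if it is not the union of two non-empty subsets whose spans meet in zero. The maximal connected subsets of $\Sigma\subset L$ are its *blocks*. Each block has one colour, and $\theta$ takes blocks to blocks.

Call a set of roots *large* if it is connected and spans $\mathcal E$. A set containing a large set is large. In simply laced type, a *triangle* is the intersection of $\Sigma$ with a subsystem of type $A_2$. We draw an arrow $\beta\to\gamma$ if $\langle\beta,\gamma\rangle>0$.

**Lemma.** *The matching $\theta$ respects colours in each of the following cases:*

*(i) one of $A,B$ is large;*

*(ii) $\Delta$ is simply laced and $\theta$ takes triangles to triangles.*

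*Proof.* (i) Let $A$ be large, say. Then $\theta A$ is a block of rank $l$, so it is a whole colour of $\Sigma'$.

(ii) A triangle has one colour iff it is linearly dependent in $L$, and $\theta$ preserves this property. Let $\gamma_1\prec\gamma_2\prec\gamma_3$ be a triangle with both colours. Its three pairs are isolated. If $\gamma_1$ is alone in its colour, the arrows are $\gamma_2\to\gamma_1\to\gamma_3$ and $\gamma_2\to\gamma_3$. If $\gamma_3$ is alone, they are $\gamma_1\to\gamma_3\to\gamma_2$ and $\gamma_1\to\gamma_2$.

In both cases the lone root is the one which is neither a source nor a sink. So on each triangle $\theta$ keeps all three colours or changes all three. Any two non-orthogonal elements of $\Sigma$ lie in a triangle, and $\Delta$ is irreducible. This gives (ii). ∎

**6.4.** Let $j<k$ be consecutive positions of a letter $i$ in the reduced word of $w$. Expanding $s_{i_1}\cdots s_{i_{k-1}}\alpha_i$ one reflection at a time gives
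$$\beta_j+\beta_k=\sum_{j<r<k}|(\alpha_i,\alpha_{i_r}^\vee)|\,\beta_r .\tag{6}$$
These relations are independent, and their number is $d-\operatorname{rank}\mathbb ZA$. So they span all the linear relations in $A$.

**Lemma.** *If $A$ is not large, there are $u\in W$ and an edge of the Dynkin diagram such that no root in $u^{-1}A$ has both ends of this edge in its support.*

*Proof.* We first find an edge $\{i,i'\}$ such that all occurrences of $i$ precede all occurrences of $i'$. If some letter does not occur, any edge at that letter will do.

Otherwise $A$ splits into two parts with independent spans, and each relation (6) splits accordingly. By convexity $\beta_j$ is not a non-negative combination of later roots. So $\beta_j$ and $\beta_k$ lie in one part, and then so do all the roots which occur in (6). Hence each letter belongs to one part. Choose adjacent letters in different parts. Neither occurs between two occurrences of the other, as required.

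Deleting this edge leaves two subdiagrams $I\ni i$ and $I'\ni i'$. Commutation moves give $w=uu'$ with $u\in W_I$ and $u'\in W_{I'}$. Then $u^{-1}A\subset\Delta_I\cup\Delta_{I'}$. ∎

**6.5.** Call $\beta\in\Sigma$ *free* if $\{\beta\}$ is a block. For degree reasons, $x_\beta$ then commutes with every generator up to a power of $q$, and it occurs in no other relation (3).

Free roots $\alpha\in A$ and $\beta\in B$ are *twins* if $\langle\gamma,\alpha\rangle=\langle\gamma,\beta\rangle$ for all $\gamma\in\Sigma$. Interchanging $x_\alpha$ and $x_\beta$ is then a graded automorphism of $S$. We call it a *transposition*.

**Proposition.** *Let $\theta$ be a matching which is not standard. Then each of $A,B$ spans $\mathcal E$. Moreover, $\theta$ becomes standard or exceptional after composition with transpositions of $S$.*

*Proof.* In the exceptional case $\Sigma'$ is also exceptional, since it consists of four free roots. The pairs $\{\gamma_1,\gamma_3\}$ and $\{\gamma_2,\gamma_4\}$ of 4.5 are twins, and they are the sources and the sinks respectively. After transpositions we have $\theta\gamma_j=\gamma_j'$ for all $j$, so $\theta$ is standard or exceptional.

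In all other cases $\theta$ does not respect colours, by 6.1 and 6.2. By Lemma 6.3(i), none of $A,B,A',B'$ is large. This excludes the remaining cases of type $B_2$ and all of type $G_2$, since three elements of $\Sigma$ in rank two form a large set. It also excludes $F_4$: there a colour which is not large has at most $\max(9+1,\,4+4)=10$ elements, while $|\Sigma|=24$. The other types are treated in 6.5.1–6.5.3.

**6.5.1.** *Types $A_l$ ($l\ne3$) and $E_l$.* Here two roots which are congruent modulo $2P$ are proportional. Otherwise they would be orthogonal, and half their difference would be a weight of square length $1$. In type $A_l$ this vector has four coordinates $\pm\frac12$, which forces $l=3$. In type $E_l$ non-zero weights have square length at least $\frac43$.

Let $\{\beta,\gamma,\eta\}$ be a triangle. Its sum lies in $2P$. By (5), $\theta\beta+\theta\gamma+\theta\eta\in2P'$ and $(\theta\beta,\theta\gamma)\ne0$. So $\theta\eta$ is congruent, hence proportional, to $s_{\theta\beta}(\theta\gamma)$. Thus $\theta$ takes triangles to triangles. By Lemma 6.3(ii) these types do not occur.

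**6.5.2.** *Type $A_3$.* The graph of non-orthogonality on $\Sigma$ is an octahedron. Its faces are alternately triangles and linearly independent triples. By Lemma 6.3(ii), $\theta$ must interchange the two kinds of faces. So no triangle has just one colour.

Four roots containing no triangle form a large set. Hence $|A|=|B|=3$, and both colours are bases of $\mathcal E$. Let $\gamma_1,\gamma_2,\gamma_3$ be the base of $\Sigma$, and write $\gamma_{12}=\gamma_1+\gamma_2$ and so on. Up to interchanging orthogonal neighbours of one colour, the order is
$$\gamma_2\prec\gamma_{12}\prec\gamma_{23}\ \big|\ \gamma_{123}\prec\gamma_1\prec\gamma_3$$
or its reverse. The bar separates the colours.

In the displayed order, $\gamma_2$ and $\gamma_{123}$ have arrows to the other four roots, so they are twins. The remaining arrows form the cycle
$$\gamma_1\to\gamma_{12}\to\gamma_3\to\gamma_{23}\to\gamma_1,$$
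along which the colours alternate. In the reverse order all arrows are reversed.

The same description applies to $\Sigma'$, and $\theta$ takes the cycle to the cycle. So $\theta$ respects colours after the transposition, and Lemma 6.2 applies.

**6.5.3.** *Types $B_l,C_l$ ($l\ge3$) and $D_l$ ($l\ge4$).* We use the following observation.

$(*)$ A connected set spanning a hyperplane, together with two non-proportional vectors outside that hyperplane, is large.

Apply Lemma 6.4, and choose standard coordinates $e_1,\dots,e_l$ for the base $\{u\alpha_i\}$. Using diagram symmetries, we may assume that the edge is $\{m,m+1\}$, with $m\le l-2$ in type $D_l$ and $m=1$ in type $D_4$. Let $\mathcal R$ be the set of positive roots for this base whose support contains the edge. Up to signs, $\mathcal R\subset B$. So $\mathcal R$ is not large. Below, the root $e_i$ is to be read as $2e_i$ in type $C$ and omitted in type $D$.

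Suppose that $m\ge2$. In types $B$ and $C$, the set $\mathcal R$ contains the connected sets $\{e_1,e_2,e_1+e_k,e_2+e_k\}$ for $k\ge3$. Their union is large. In type $D$ it contains
$$e_1+e_k,\quad e_2+e_k\quad(3\le k<l),\qquad e_1-e_l,\quad e_2-e_l .$$
These form a connected set spanning a hyperplane. Outside that hyperplane $\mathcal R$ contains $e_1+e_2$. It also contains $e_1+e_l$ if $m<l-2$, and $e_3+e_4$ if $m=l-2$. By $(*)$ it is large. Both cases give a contradiction, so $m=1$.

For $i=1,2$ put
$$\mathcal R_i=\{e_i\}\cup\{e_i\pm e_k\mid k\ge3\}.$$
These sets are connected, and they span $e_2^\perp$ and $e_1^\perp$ respectively. Up to signs, $B$ contains $\mathcal R=\mathcal R_1\cup\{e_1+e_2\}$. By $(*)$ it contains no further root outside $e_2^\perp$. So, up to signs, $A$ contains $\mathcal R_2\cup\{e_1-e_2\}$ and no further root outside $e_1^\perp$.

Thus both colours span $\mathcal E$, and the blocks are
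$$\{\alpha\},\quad A\setminus\{\alpha\},\quad\{\beta\},\quad B\setminus\{\beta\},$$
where $\alpha=\pm(e_1-e_2)$ and $\beta=\pm(e_1+e_2)$.

We check that $\alpha,\beta$ are twins. Change the signs of $e_1,e_2$ so that $\alpha=e_2+\epsilon e_1$ and $\beta=e_1-\epsilon e_2$, with $\epsilon=\pm1$. By (4) we then have $\mathcal R_2\subset A$ and $\mathcal R_1\subset B$. Let $v$ be $0$ or $\pm e_k$ with $k\ge3$.

If $\epsilon=1$, then $\alpha=(e_2+v)+(e_1-v)$ and $e_1+v=(e_2+v)+\beta$. Convexity gives $\mathcal R_2\prec\alpha$ and $\mathcal R_1\prec\beta$. If $\epsilon=-1$, then $e_2+v=\alpha+(e_1+v)$ and $\beta=(e_2+v)+(e_1-v)$, which gives the opposite inequalities. In both cases
$$\langle\gamma,\alpha\rangle=\langle\gamma,\beta\rangle=\epsilon(\gamma,e_i)\qquad(\gamma\in\mathcal R_i).$$
The remaining roots are orthogonal to $\alpha$ and $\beta$, and $(\alpha,\beta)=0$. So $\alpha,\beta$ are twins.

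The blocks of $\Sigma'$ have the same form. Hence $\theta$ respects colours after the transposition, and Lemma 6.2 applies. ∎

## 7. The classification of the rings $S^w$

**7.1.** For simple $\mathfrak g,\mathfrak g'$, write $(\mathfrak g,w)\sim(\mathfrak g',w')$ in either of the following cases:

- an isomorphism of Dynkin diagrams takes $w$ or $w^{-1}w_0$ to $w'$;
- both algebras have type $B_2$ and both elements have length two.

The square of the map $w\mapsto w^{-1}w_0$ is the diagram automorphism $w\mapsto w_0ww_0$. So $\sim$ is an equivalence relation.

**Theorem.** *Let $\mathfrak g,\mathfrak g'$ be semisimple. The following are equivalent.*

*(i) The algebras $S^w(\mathfrak g)$ and $S^{w'}(\mathfrak g')$ are isomorphic.*

*(ii) Their bounded derived categories of finitely generated modules are equivalent.*

*(iii) There is a bijection between the simple factors of $(\mathfrak g,w)$ and those of $(\mathfrak g',w')$ under which corresponding factors are related by $\sim$.*

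*Proof.* Clearly (i) implies (ii).

Assume (ii). Lemmas 3.1 and 5.2 give a graded isomorphism, and Proposition 5.4 gives a matching. By 6.1 it is a direct sum of matchings between simple factors. In rank one all pairs are equivalent. In higher rank Proposition 6.5 shows that a standard or an exceptional isomorphism exists between the two factors. This gives (iii).

By (3), $S^w$ is the tensor product of the algebras attached to the simple factors. So (iii) implies (i) by 4.4 and 4.5. ∎

*Remark.* The isomorphisms of 4.4 and 4.5 are defined over $\mathbb Q(q)$. So (i) and (iii) are equivalent over every extension of $\mathbb Q(q)$, which is the setting of [G].

**7.2. Corollary.** *(i) If $S^w\cong S^{w'}$, then $W\overset{w}{\diamond}W\cong W\overset{w'}{\diamond}W$ as ordered sets.*

*(ii) For $\mathfrak g=\mathfrak{sl}_n$, one has $S^w\cong S^{w'}$ iff the permutation matrices of $w$ and $w'$ differ by a rotation of the square.*

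*(iii) The converse of (i) is false. For $\mathfrak{sl}_n$ the elements $w$ and $ww_0$ always give isomorphic ordered sets, while $S^w\cong S^{ww_0}$ holds iff $w^2=e$ or $(ww_0)^2=e$.*

*Proof.* The map $(y,z)\mapsto(y,zw_0)$ identifies $W\overset{w}{\diamond}W$ with the opposite of $[e,w]\times[e,ww_0]$. Inversion and diagram automorphisms preserve the Bruhat order. So this ordered set is unchanged by diagram automorphisms and by $w\mapsto w^{-1}$ and $w\mapsto ww_0$. This gives (i) and the first claim about $\mathfrak{sl}_n$ in (iii).

On permutation matrices, $w\mapsto w^{-1}w_0$ is a quarter turn and the diagram automorphism is a half turn. This gives (ii). Finally, $ww_0$ is never $w$ or $w_0ww_0$. It equals $w^{-1}w_0$ iff $w^2=e$, and it equals $w_0w^{-1}$ iff $(ww_0)^2=e$. ∎

**7.3. Example.** For $n=3,4,5,6$ the $n!$ charts of $\mathfrak{sl}_n$ fall into $2,\ 9,\ 33,\ 192$ isomorphism classes.

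A small instance of 7.2(iii) is $w=s_2s_1s_3$ for $\mathfrak{sl}_4$. The algebras $S^w$ and $S^{ww_0}$ are the quantum affine spaces given by the two oriented octahedra of 6.5.2. One has two sources and no sink, and the other has two sinks and no source.

These two algebras are opposite to each other [G, 2.2]. Allowing anti-isomorphisms does not restore the converse of 7.2(i). In type $B_2$ the elements $s_1$ and $s_2$ give isomorphic ordered sets, but by Theorem 7.1 the algebra $S^{s_1}$ is isomorphic neither to $S^{s_2}$ nor to its opposite.

## 8. The automorphisms of $S^w$

In this section $\mathfrak g$ is simple of rank at least two.

**8.1.** Let $\beta$ be a free root. Then $x_\beta$ is a prime element. It is not central, since $\beta$ is non-orthogonal to some other element of $\Sigma$.

Suppose that $x_\beta$ is proportional to one of $a_o,b_o$ for some orbit $o$, and let $p$ be the other one. Then $p$ is not a scalar, since $z_o$ is central. Take $c\in Z(S)$. By 2.4(b), $cp$ is a combination of products of homogeneous primes other than $x_\beta$. So it lies in the subalgebra generated by the other $x_\gamma$. It is also a multiple of $x_\beta$ by a central element of $\operatorname{Fract}S$. Therefore
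$$x_\beta\mapsto x_\beta+cp,\qquad x_\gamma\mapsto x_\gamma\quad(\gamma\ne\beta)$$
defines an automorphism. It is the exponential of the derivation $x_\beta\mapsto cp$, $x_\gamma\mapsto0$. We call both of them *elementary*. Let $G_w$ be the group generated by $H$ and the elementary automorphisms.

These automorphisms can be read off from reduced words. By (6), $\beta_k$ is free iff its letter $i$ occurs once and no neighbour of $i$ occurs on both sides of it. In that case $\beta_k=\omega_i-w\omega_i$, so $x_{\beta_k}\doteq a_i$. Thus $a_o$ is proportional to a free generator iff the word of $w$ has exactly one occurrence of a letter from $o$, and no neighbour of that letter occurs on both sides of it. The same criterion for $ww_0$ applies to $b_o$.

Suppose that $a_o$ and $b_o$ are both proportional to free generators. Then the two roots are twins. Their transposition does not respect colours, so it is not standard. By Proposition 6.5 both colours span $\mathcal E$, so no $a_i$ or $b_i$ is a scalar. Hence
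$$Z(S)=K\quad\text{in this case.}\tag{7}$$

**8.2.** An element $\partial\in\operatorname{Lie}H=\operatorname{Hom}(L,K)$ acts on $S_\mu$ by the scalar $\partial(\mu)$.

**Lemma.** *Let $D$ be a locally finite derivation of $S$. Then each of its homogeneous components is elementary or lies in $\operatorname{Lie}H$.*

*Proof.* Step 1. We show that each non-zero component has the form $D_\mu=z\partial$, where $z=\prod z_o^{n_o}$ and $\partial\in\operatorname{Lie}H$.

Lemma 3.2 applies to both quantum tori of 5.1(c). Distinct monomials in the $z_o$ have distinct weights. By 2.4(b), there is thus a monomial $z$ of degree $\mu$ such that the generators of both tori are eigenvectors of the derivation $\partial=z^{-1}D_\mu$ of $\operatorname{Fract}S$. Hence
$$\partial(x_k)\in\operatorname{Fract}S_{[1,k]}\cap\operatorname{Fract}S_{[k,N]}.$$

This intersection is $K(x_k)$. Indeed, let $u^{-1}v=u'v'^{-1}$ with $u,v\in S_{[1,k]}$ and $u',v'\in S_{[k,N]}$, so that $vv'=uu'$. Write $u=\sum Mu_M$ and $v=\sum Mv_M$, where $M$ runs over the ordered monomials in $x_1,\dots,x_{k-1}$ and $u_M,v_M\in K[x_k]$. Then $v_Mv'=u_Mu'$ for every $M$, so $u'v'^{-1}\in K(x_k)$.

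Since $\partial(x_k)$ has the degree of $x_k$, it lies in $Kx_k$. So $\partial$ is a degree-preserving derivation of $S$, and $\partial\in\operatorname{Lie}H$ by Lemma 5.2.

Step 2. Suppose $z\notin S$. Write $z\doteq v^{-1}u$, where $u,v$ are products of the primes $a_i,b_i$ with no common factor and $v\notin K$. If $\partial(\gamma)\ne0$, then $ux_\gamma\in vS$. By 2.4(a) this gives $x_\gamma\in vS$, and by 4.3 we get $x_\gamma\doteq v$.

So $\partial$ is non-zero on only one element of $\Sigma$, which is therefore free. Also $v$ is a single prime. Thus $z=cz_o^{\pm1}$ with $c\in Z(S)$, and $v$ is proportional to the denominator of $z_o^{\pm1}$. This says that $D_\mu$ is elementary.

Step 3. It remains to exclude components with $z\in S\setminus K$. By (7) we may assume that, for each $o$, at most one of $a_o,b_o$ is proportional to a free generator. Form the sum $\sum\pm n_o$ over the orbits where one of them is, with the sign $+$ for $a_o$ and $-$ for $b_o$. This linear function equals $1$ on the elementary components and $0$ on the components with $z\in S$.

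So the latter components are those lying on a face of the convex hull of the degrees of $D$. If one of them has $z\notin K$, then one of them, say $D_\mu=z\partial$, lies at a vertex $\mu\ne0$. For homogeneous $s$, the element $D_\mu^r(s)$ is then a component of $D^r(s)$. By local finiteness it vanishes for large $r$. However,
$$D_\mu^r(s)=\prod_{j=0}^{r-1}\bigl(\partial(\deg s)+j\,\partial(\mu)\bigr)\,z^rs .$$
If $\partial(\mu)\ne0$, this is non-zero for $s=z$. If $\partial(\mu)=0$, it is non-zero whenever $\partial(\deg s)\ne0$. This is a contradiction. ∎

**8.3. Theorem.** *Every isomorphism $\phi:S^w(\mathfrak g)\to S^{w'}(\mathfrak g')$ has the form $\psi g$, where $g\in G_w$ and $\psi$ is standard or exceptional.*

*Proof.* Choose $\partial'\in\operatorname{Lie}H'$ which is injective on $L'$. The derivation $D=\phi^{-1}\partial'\phi$ is semisimple, so Lemma 8.2 applies to it.

Let $\mathcal V$ be spanned by the $x_\gamma$ and their images $cp$ under the elementary components of $D$. This finite-dimensional space is $H$-stable. It is also stable under those components. Indeed, an elementary derivation attached to $\beta'$ kills $cp$ unless $x_{\beta'}$ divides $cp$. In that case $p\doteq x_{\beta'}$, and $c$ is a scalar by (7).

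So $H$ and the one-parameter groups of these components generate a connected algebraic subgroup of $GL(\mathcal V)$, which lies in $G_w$. Its Lie algebra contains $D$. By Lemma 5.2, $H$ is a maximal torus in it. By [B, 11.8] there is $g\in G_w$ with $\partial=g^{-1}Dg\in\operatorname{Lie}H$.

Now $\partial(L)=\partial'(L')$, and $L,L'$ have equal rank by Lemma 3.1. Hence $\partial$ is injective on $L$. The isomorphism $\phi g$ takes eigenspaces of $\partial$ to eigenspaces of $\partial'$, so it is graded.

By Propositions 5.4 and 6.5 and Lemma 5.2, $\phi g$ is a standard or exceptional isomorphism composed with transpositions and an element of $H$. For twins $\alpha,\beta$, the derivations $x_\alpha\mapsto x_\beta$ and $x_\beta\mapsto x_\alpha$ are elementary by Lemma 8.2. With $H$ their exponentials generate a copy of $GL_2(K)$, which contains the transposition. So all transpositions lie in $G_w$. ∎

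**8.4. Corollary.** *Suppose that $S^w$ has no non-trivial elementary automorphisms. This holds, for instance, if each of $w$ and $ww_0$ has a reduced word in which no letter occurs exactly once. Then there is an exact sequence*
$$1\to H\to\operatorname{Aut}S^w\to\Gamma_w\to1 .$$
*The torus $H$ has dimension $\#\{i\mid s_i\le w\}+\#\{i\mid s_i\le ww_0\}$. The finite group $\Gamma_w$ has one element for each diagram automorphism fixing $w$, and one for each diagram automorphism taking $w^{-1}w_0$ to $w$.*

*Proof.* By Theorem 8.3 every automorphism is graded and induces a standard matching. By Lemma 5.2 the kernel of the action on $L$ is $H$. ∎

*Remark.* For $w=e$ this is Yakimov's theorem [Y2], which he proved for every $q$ that is not a root of unity. For $\mathfrak{sl}_3$ and $w=s_1$, the algebra $S^w$ is the quantum affine space with $x_ix_j=qx_jx_i$ for $i<j\le3$, after renumbering. Its elementary automorphisms are the maps $x_2\mapsto x_2+cx_1x_3$ found by Alev and Chamarie [AC].

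## 9. Appendix: index of notations

| Section | Notation |
|---|---|
| 2.1 | $K,\ q,\ \doteq,\ \Delta,\ P,\ \mathcal E,\ i^*,\ U,\ T,\ r_w$ |
| 2.2 | $\beta_k,\ E^{\mathbf n},\ F^{\mathbf n},\ U^\pm[v],\ \Theta$ |
| 2.3 | $R^+,\ R^w,\ c_w^\lambda,\ S^w,\ \varepsilon$ |
| 2.4 | $a_i,\ b_i,\ a_o,\ b_o,\ z_o$ |
| 3.1 | $H$, admissible algebra, graded isomorphism |
| 4, 4.1 | $\Sigma,\ A,\ B$, colour, $U_A,\ U_B,\ S_A,\ S_B$ |
| 4.3 | $\prec,\ \langle\beta,\gamma\rangle,\ x_\beta,\ L$ |
| 4.4, 4.5 | $\rho$, standard, exceptional |
| 5.3, 5.4 | $\Sigma(\beta,\gamma)$, isolated pair, $C_f$, matching |
| 6.3 | block, large set, triangle |
| 6.5 | free root, twins, transposition |
| 8.1 | elementary, $G_w$ |
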